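\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pspace}{\textup{\textsc{PSpace}}}
\newcommand{\exptime}{\textup{\textsc{ExpTime}}}
\newcommand{\nexptime}{\textup{\textsc{NExpTime}}}
\newcommand{\expspace}{\textup{\textsc{ExpSpace}}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\pp}{\mathsf{pushpop}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\mk}{\mathsf{mark}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.} }

\begin{document}

\title{The exact complexity of timed register pushdown automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
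\maketitle

\begin{abstract}
We determine the complexity of non-emptiness for two classes of timed register pushdown automata (trPDA). For orbit-finite trPDA, Clemente and Lasota gave a \nexptime{} upper bound, and we show that it is optimal. For trPDA that push or pop one symbol at a time, with no orbit-finiteness restriction on these operations, the best known bound was doubly exponential time. We prove that this problem is \expspace-complete. Both lower bounds hold with two registers, while with one register both problems are \pspace-complete. The main ingredient is a polynomial space algorithm for equations over sets of integers with union, addition and intersection with intervals. It also shows that reachability in bounded branching VASS of dimension one is \pspace-complete, which answers a question of Mazowiecki and Pilipczuk.
\end{abstract}

\section{Introduction}

\para{Background}
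Timed automata~\cite{AD94} have been combined with a stack in several ways; see~\cite{BER94,AAS12}, and~\cite{CL21} for a comparison. Clemente and Lasota~\cite{CL15} showed that the timed stack of~\cite{AAS12} adds no expressive power. They proposed instead \emph{timed register pushdown automata} (trPDA), whose states, input letters and stack symbols carry rational numbers subject to difference constraints.

Non-emptiness of general trPDA is undecidable. The main complexity result of~\cite{CL15} is a \nexptime{} upper bound for \emph{orbit-finite} trPDA, where a stack symbol must be within bounded distance of the state when it is pushed and when it is popped. Clemente, Lasota, Lazi\'c and Mazowiecki~\cite{CLLM17,CLLM19} later removed this restriction for automata whose rules either push or pop a single symbol. We call such automata \emph{short}. They obtained a 2-\exptime{} algorithm, and an \exptime{} one when time is monotonic. For both classes, the best lower bound we know of in the literature is the \exptime-hardness of~\cite{CL15}.

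The 2-\exptime{} algorithm translates a trPDA into an exponentially larger branching vector addition system with states (BVASS), with one integer counter and inequality tests, and analyses the latter in exponential time. It was not known whether this analysis can be done in polynomial space, even for a counter confined to an interval $[0,B]$ with $B$ given in binary. Mazowiecki and Pilipczuk~\cite{MP19} proved that reachability in such \emph{bounded} BVASS is \exptime-complete with two counters, and also with one counter that can be doubled. They left the case of one ordinary counter open. That case is \pspace-hard already without branching~\cite{FJ15}. For a counter ranging over all of $\N$ the problem is \pspace-complete~\cite{FLLMS17}.

\para{Contributions}
We close these gaps. Non-emptiness is \expspace-complete for short trPDA, and \nexptime-complete for orbit-finite trPDA. Two registers suffice for both lower bounds. With one register, both problems for short automata are \pspace-complete.

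The new upper bounds come from a \pspace{} algorithm for equations over sets of integers that may use intersection with arbitrary intervals. These equations subsume bounded BVASS of dimension one. The algorithm explores a derivation from the root and keeps a set of pending goals. It always expands a goal that is, up to a factor of two, farthest from the ends of its interval. We prove that on a suitably minimal derivation, only polynomially many \emph{distinct} goals are ever pending.

Finally, \cite{CL15} asks about trPDA where orbit-finiteness is imposed on left-hand sides of rules only. We observe that non-emptiness is then undecidable, as long as a rule may push several symbols.

\para{Related techniques}
Our exchange of two subsets with equal sums adapts the pigeonhole argument of Eisenbrand and Shmonin~\cite{ES06}. What is new is a way of performing it inside a derivation without violating any interval test. Branching runs are also rearranged in~\cite{BLS26}, in order to bound the branching complexity of BVASS without upper bound tests. The translation of trPDA into equations and the ultimate periodicity of least solutions are due to~\cite{CL15,CLLM17,CLLM19}; we reprove both in the quantitative form we need. Our encoding of quantifiers uses the idea, from~\cite{FJ15}, that a sum of bounded digits is extremal only if all summands are.

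\para{Organization}
Sec.~\ref{sec:model} defines the automata and states the results. Sec.~\ref{sec:upper} proves the upper bounds, and Sec.~\ref{sec:lower} the lower bounds. Two auxiliary lemmas are proved in the appendices.

\section{Timed register pushdown automata}\label{sec:model}

\subsection{Definable sets}

We use the setting of~\cite{CL15}. A \emph{constraint} is a positive boolean combination of formulas $x-y\sim k$, with $k\in\Z$ written in binary and ${\sim}\in\{<,\le,\ge,>\}$. A \emph{definable set} is a finite disjoint union of subsets of powers of $\Q$, each given by a constraint. Its elements have the form $\langle l,v\rangle$, where the \emph{location} $l$ selects a component and the tuple $v$ lists the values of the \emph{registers}. An element without registers is \emph{timeless}. Definable relations are given in the same way, by a constraint for each tuple of locations.

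Definable sets are invariant under automorphisms of $(\Q,\le,+1)$. Such a set is \emph{orbit-finite} if it has finitely many orbits. Equivalently, the \emph{spans} $\max v-\min v$ of its elements are uniformly bounded~\cite{CL15}.

\subsection{Short and orbit-finite trPDA}

A \emph{short trPDA} has an orbit-finite definable set $Q$ of states, definable subsets of initial and final states, definable input and stack alphabets $A$ and $S$, and definable sets of rules
\[
\push\subseteq Q\times A_\varepsilon\times Q\times S,\qquad
\pop\subseteq Q\times S\times A_\varepsilon\times Q,
\]
where $A_\varepsilon=A\cup\{\varepsilon\}$. The semantics is that of an ordinary pushdown automaton, which starts with empty stack and accepts by final state. Unlike~\cite{CL15}, we do not require the alphabets to be orbit-finite. We freely use rules that leave the stack alone, since they can be simulated by pushing and popping a fresh timeless symbol.

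A short trPDA is \emph{orbit-finite} if $A$, $S$ and the two sets
\[
\{(q',s)\mid\exists q,a.\ \push(q,a,q',s)\},\qquad
\{(q,s)\mid\exists a,q'.\ \pop(q,s,a,q')\}
\]
are orbit-finite. Orbit-finite trPDA with longer rules reduce to this form with a polynomial blowup~\cite{CL15}, so we take all of them to be short. By the \emph{dimension} of an automaton we mean the largest number of registers in a state, an input letter or a stack symbol.

\begin{theorem}\label{thm:short}
Non-emptiness of short trPDA is \expspace-complete. It is \expspace-hard already in dimension~$2$, with orbit-finite alphabets.
\end{theorem}

\begin{theorem}\label{thm:of}
Non-emptiness of orbit-finite trPDA is \nexptime-complete. It is \nexptime-hard already in dimension~$2$.
\end{theorem}

\begin{theorem}\label{thm:one}
In dimension~$1$, non-emptiness is \pspace-complete for both classes.
\end{theorem}

The upper bound of Theorem~\ref{thm:of} is the result of~\cite{CL15}. We prove all the other bounds below.

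\section{Upper bounds}\label{sec:upper}

\subsection{Equations over sets of integers}

An \emph{interval} is a possibly unbounded interval of $\Z$, whose finite endpoints are written in binary. A \emph{system} is a finite set of inclusions $X\supseteq t$, where $X$ is a variable and
\[
t\ ::=\ X\ \mid\ I\ \mid\ t\cup t\ \mid\ t+t\ \mid\ -t\ \mid\ t\cap I .
\]
Here $I$ is an interval, and addition and negation are element-wise. We write $\nu$ for the least solution over subsets of $\Z$. The \emph{membership} problem asks whether $x\in\nu(X)$, and the \emph{non-emptiness} problem whether $\nu(X)\ne\emptyset$.

\begin{theorem}\label{thm:eq}
Membership and non-emptiness for systems are \pspace-complete.
\end{theorem}

The two problems reduce to each other, using $X\cap\{x\}$ and $X+\Z$. We prove the upper bound in the next two subsections. The lower bound is Lemma~\ref{lem:qbf}.

In a bounded BVASS of dimension one~\cite{MP19}, a run is a tree of configurations $p(x)$ with $0\le x\le B$. Leaves are labelled by $q_0(0)$. A unary transition $(p,c,q)$ gives $p(x)$ the child $q(x+c)$, and a binary transition $(p,q,r)$ gives $p(y+z)$ the children $q(y)$ and $r(z)$. The roots of runs therefore form the least solution of
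\[
X_{q_0}\supseteq\{0\},\qquad X_p\supseteq(X_q+\{-c\})\cap[0,B],\qquad X_p\supseteq(X_q+X_r)\cap[0,B].
\]
Since reachability is \pspace-hard even without binary transitions~\cite{FJ15}, we obtain:

\begin{corollary}
Reachability in bounded BVASS of dimension one is \pspace-complete.
\end{corollary}

\para{Binary form}
A system is in \emph{binary form} if every variable $X$ has an associated interval $I_X$, its \emph{range}, and every inclusion is of the form
\[
X\supseteq\{c\}\cap I_X\qquad\text{or}\qquad X\supseteq(Y+Z)\cap I_X .
\]
Every system can be put in binary form in polynomial time. To remove negation, add a mirror copy of each variable and inclusion, with all intervals negated. Next, replace each constant $I$ by $U\cap I$, where $U\supseteq\{1\}\cup\{-1\}\cup(U+U)$. Finally, introduce a variable for every subexpression, split unions into separate inclusions, and add $\{0\}$ wherever a second summand is missing.

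An \emph{item} is a pair $(X,x)$ with $x\in I_X$, and $x$ is its \emph{value}. A \emph{derivation} is a finite ordered tree in which each node carries an inclusion and an item. A leaf with $X\supseteq\{c\}\cap I_X$ carries $(X,c)$. A node with $X\supseteq(Y+Z)\cap I_X$ carries $(X,y+z)$, where $(Y,y)$ and $(Z,z)$ are the items of its two children, called its \emph{premises}. We have $x\in\nu(X)$ iff $(X,x)$ is \emph{derivable}, i.e., is at the root of a derivation.

\subsection{Bounded systems}

Fix a system in binary form with $n$ variables, all of whose ranges are included in $[-B,B]$, where $B<2^b$. Let $k=2b+2$. Then
\begin{equation}\label{eq:pigeon}
\binom{2k}{k}\ \ge\ 2^k\ \ge\ 2k\cdot2^b\ >\ 2kB+1 .
\end{equation}

\para{Levels and classes}
The \emph{slack} of an item $(X,x)$ is $s=\min(x-\min I_X,\ \max I_X-x)$, and its \emph{level} is $\lfloor\log_2(s+1)\rfloor\in\{0,\dots,b\}$. Thus the value of an item of level at least $\ell$ stays in its range when changed by at most $2^\ell-1$.

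For a fixed $X$, the values of level $\ell$ are covered by two intervals of diameter $2^\ell-1$. We partition the corresponding items into at most $2k$ \emph{classes}, so that values within a class differ by at most $(2^\ell-1)/k$. In total there are at most $2kn(b+1)$ classes, and all items of a class have the same variable and the same level.

\para{Canonical derivations}
The \emph{word} of a derivation lists its inclusions in preorder. It determines the derivation, and it is never a proper prefix of the word of another derivation. Order derivations first by size, and then lexicographically by their words. The least derivation of an item is called \emph{canonical}. Subtrees of a canonical derivation are canonical, since replacing a subtree by a smaller derivation of the same item makes the whole derivation smaller.

An \emph{antichain} is a set of nodes none of which is a proper ancestor of another. We call it \emph{$\ell$-safe} if all nodes lying strictly between the root and a member of the antichain have level at least $\ell$. Nothing is required of the level of the root.

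\begin{lemma}[Exchange Lemma]\label{lem:exchange}
An $\ell$-safe antichain in a canonical derivation carries fewer than $2k$ distinct items from each class of level $\ell$.
\end{lemma}

\begin{proof}
Let $\tau$ be the derivation. Suppose that $2k$ nodes of the antichain carry distinct items from one class of level $\ell$. The sum of the values of any $k$ of them lies in $[-kB,kB]$. By~\eqref{eq:pigeon}, two different $k$-element subsets have the same sum. Removing their common part leaves disjoint non-empty sets of nodes $U,U'$ with $|U|=|U'|\le k$ and with equal sums of values.

Let $f\colon U\to U'$ be the bijection that preserves the left-to-right order. Build a tree $\tau_1$ by replacing the subtree at each $u\in U$ with a copy of the subtree at $f(u)$, and recomputing the values of ancestors. The nodes $u$ and $f(u)$ have the same variable, so the inclusions still fit together. The value of the root is unchanged, because the two sums are equal. Any other proper ancestor of a node of $U$ has level at least $\ell$ in $\tau$. Its value changes by at most $k\cdot(2^\ell-1)/k$, so it stays in its range. Hence $\tau_1$ is a derivation of the same item as $\tau$. The same holds for the tree $\tau_2$ obtained by the opposite replacement, at the nodes of $U'$.

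We have $|\tau_1|+|\tau_2|=2|\tau|$. Since $\tau$ has minimal size, all three sizes are equal. Let $u$ be the leftmost node of $U$, so that $f(u)$ is the leftmost node of $U'$. Their subtrees derive different items, so their words differ at some position present in both. By symmetry, assume that the word at $f(u)$ is lexicographically smaller. The words of $\tau_1$ and $\tau$ agree before $u$, and hence $\tau_1$ is smaller than $\tau$. This contradicts canonicity.
\end{proof}

\begin{lemma}\label{lem:bounded}
Membership for systems in binary form with bounded ranges is in \pspace.
\end{lemma}

\begin{proof}
We give a nondeterministic algorithm. It maintains a \emph{set} $G$ of items, called goals, which initially contains only the queried item. In each step it \emph{expands} a goal: it removes the goal, guesses an inclusion and zero or two premises from which the goal follows, and adds these premises to $G$. It accepts when $G$ is empty, and rejects if $|G|>4k^2n(b+1)$. The algorithm uses polynomial space. If it accepts, then by backward induction all its goals were derivable.

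Conversely, let the queried item be derivable. Consider the execution that always expands a goal of \emph{maximal level}, using the premises of its canonical derivation. The sum of the sizes of the canonical derivations of the goals decreases at each step, so $G$ eventually becomes empty. It remains to show that $G$ always contains fewer than $2k$ items of each class.

Fix a level $\ell$ and a moment after the first step. Consider the last step before this moment that expanded a goal of level less than $\ell$, or the first step if there is no such step. Let $g$ be the goal expanded in that step, and let $\tau$ be its canonical derivation. We claim that, from that step until the fixed moment, there is always an $\ell$-safe antichain of $\tau$ that carries all goals of level at least $\ell$.

When $g$ was selected, there was no other goal of level at least $\ell$. So just after its expansion we may take the children of the root of $\tau$. Every later step, up to the fixed moment, expands a goal $h$ of level at least $\ell$. Choose a node of the antichain that carries $h$, and replace it by its children. The antichain remains $\ell$-safe. The subtree at the chosen node is the canonical derivation of $h$, so the children carry exactly the premises just added. All other goals keep their nodes. This proves the claim.

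By Lemma~\ref{lem:exchange}, at the fixed moment $G$ has fewer than $2k$ items from each class of level $\ell$. Thus the execution accepts, and we conclude by Savitch's theorem.
\end{proof}

\subsection{Unbounded systems}

We now allow arbitrary ranges. Let $\Delta$ be a system in binary form with $n$ variables. Let $M$ be a power of two that bounds the absolute values of its constants, of the finite endpoints of its ranges, and of the queried integer. The following lemma is proved in Appendix~\ref{app:period}.

\begin{lemma}[Periodicity Lemma]\label{lem:period}
One can compute, in time polynomial in $n$ and $\log M$, an integer $H\ge M$ with the following property. There is $P\in[1,H]$ such that for all variables $X$ and all $x>H$,
\[
x\in\nu(X)\iff x+P\in\nu(X),\qquad -x\in\nu(X)\iff -x-P\in\nu(X).
\]
\end{lemma}

We do not compute $P$. Every candidate period will yield an over-approximation of $\nu$, and a correct period will yield an exact one.

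For $P\in[1,H]$, write $x\equiv_P x'$ if $x=x'$, or if $x$ and $x'$ are congruent modulo $P$ and are both greater than $H$ or both less than $-H$. Every range of $\Delta$ is closed under $\equiv_P$. For each variable $X$ of $\Delta$, add variables $X^+$ and $X^-$ with ranges $(H,\infty)$ and $(-\infty,-H)$, respectively, and the inclusions
\[
X^\pm\supseteq\big(X\cup(X^\pm+\{P\})\cup(X^\pm+\{-P\})\big)\cap I_{X^\pm},\qquad X\supseteq X^\pm\cap I_X .
\]
Put them in binary form, using variables for $\{0\}$, $\{P\}$ and $\{-P\}$. Then intersect all ranges with $[-4H,4H]$. Call the resulting bounded system $\Delta_P$, and its least solution $\nu_P$. The new inclusions ensure that, for each variable $X$ of $\Delta$, the set $\nu_P(X)$ is closed under $\equiv_P$ within $[-4H,4H]$.

\begin{lemma}\label{lem:allP}
Let $X$ be a variable of $\Delta$ and $|x|\le4H$. Then $x\in\nu(X)$ iff $x\in\nu_P(X)$ for every $P\in[1,H]$.
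\end{lemma}

\begin{proof}
For the ``if'' direction, take $P$ from Lemma~\ref{lem:period}. Setting $\nu(X^\pm)=\nu(X)\cap I_{X^\pm}$ satisfies the new inclusions, so $\nu_P(X)\subseteq\nu(X)$.

For the other direction, fix any $P$. By the closure property, it suffices to show that for every item $(X,x)$ derivable in $\Delta$, the set $\nu_P(X)$ contains some $x'\equiv_P x$. We use induction on the derivation. Leaves are immediate.

Let $(X,x)$ have premises $(Y,y)$ and $(Z,z)$. The numbers $y,z,-x$ sum to zero. If one of them has absolute value above $4H$, then another has the opposite sign and absolute value above $2H$. Moving both towards zero by $P$ preserves the sum and the equivalence classes. By repeating this we obtain $x'=y'+z'$, where $x',y',z'\in[-4H,4H]$ are equivalent to $x,y,z$, respectively. By induction and closure, $y'\in\nu_P(Y)$ and $z'\in\nu_P(Z)$. As $x'\in I_X$, we get $x'\in\nu_P(X)$.
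\end{proof}

Each $\Delta_P$ has polynomial size. We can therefore run the algorithm of Lemma~\ref{lem:bounded} for each $P$ in turn, reusing space. This proves the upper bound of Theorem~\ref{thm:eq}.

\subsection{From trPDA to systems of equations}

The upper bounds of Theorems~\ref{thm:short} and~\ref{thm:one} follow from Theorem~\ref{thm:eq} and the next lemma, whose proof follows the scheme of~\cite{CL15,CLLM17}.

\begin{lemma}\label{lem:reduction}
Non-emptiness of short trPDA reduces in exponential time to non-emptiness of systems. In dimension~$1$ the reduction takes polynomial time.
\end{lemma}

\para{Reachability relation}
Add fresh timeless initial and final locations, connected to the old initial and final states, and let the new final location pop any symbol. Then give every timeless control location one unconstrained register. Write $q\leadsto q'$ if there is a run from $q$ to $q'$ that starts and ends with empty stack. The language is non-empty iff $\leadsto$ relates an initial state to a final one. Let
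\[
\pp=\{(q_1,q_2,q_3,q_4)\mid\exists s,a,a'.\ \push(q_1,a,q_2,s)\wedge\pop(q_3,s,a',q_4)\}.
\]
As in any pushdown automaton, $\leadsto$ is the least reflexive and transitive relation such that $q_2\leadsto q_3$ and $\pp(q_1,q_2,q_3,q_4)$ imply $q_1\leadsto q_4$. It is invariant under automorphisms.

We write $\pp$ as a union of \emph{zones}, each given by four locations and a conjunction of atomic constraints. To do so, fix the locations of the seven elements in its definition. For each pair of their registers, the constants of the automaton cut the possible differences into polynomially many points and open intervals. A choice of one piece for every pair determines the truth of all constraints. Keep the satisfiable choices that make $\push\wedge\pop$ true, and remove the registers of $s,a,a'$ by Fourier--Motzkin elimination. Each elimination step yields difference constraints, of which we keep the strongest for each ordered pair, and at most doubles the constants. This takes exponential time. In dimension~$1$ there are at most seven registers, and it takes polynomial time.

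\para{Types}
The \emph{base} of a state $q=\langle l,v\rangle$ is $\beta(q)=\lfloor v_1\rfloor$, and its \emph{offsets} are the integers $\lfloor v_i\rfloor-\beta(q)$. The \emph{type} of a tuple of states records their locations, their offsets, and the total preorder on the fractional parts of all their registers. For a type $o$, let $o_{ij}$ be the induced type of the pair formed by the $i$th and $j$th states.

Let $d$ be the dimension and $C$ the largest absolute value of a constant in the automaton. A gap larger than $C$ between consecutive register values can be widened without affecting any constraint. As $Q$ is orbit-finite, its spans and offsets are therefore bounded by $dC$. Hence the types of tuples of at most four states can be listed in exponential time, and in polynomial time when $d=1$. We use three facts.
\begin{enumerate}
\item[(a)] Every type occurs with every choice of bases. Indeed, each state can be translated separately by an integer.
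\item[(b)] Two pairs with the same type and the same \emph{displacement} $\beta(q_2)-\beta(q_1)$ lie in the same orbit. Indeed, after an integer translation, corresponding registers have equal integer parts. The order-preserving correspondence of their fractional parts then extends, periodically and piecewise linearly, to an automorphism.
\item[(c)] On tuples of a fixed type, an atomic constraint between registers of $q_i$ and $q_j$ is equivalent to an integer bound on $\beta(q_j)-\beta(q_i)$. Indeed, the difference of the registers is the difference of the bases, plus a known integer, plus a number in $(-1,1)$ of known sign.
\end{enumerate}
By (c), for each zone and each type $o$ of quadruples, the bases of the quadruples of type $o$ in the zone form a set
\begin{equation}\label{eq:R}
R=\{\beta\in\Z^4\mid\beta_j-\beta_i\in J_{ij}\text{ for all }i<j\},
\end{equation}
for some intervals $J_{ij}$. The following lemma is proved in Appendix~\ref{app:decomp}.

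\begin{lemma}\label{lem:decomp}
For $R$ as in~\eqref{eq:R}, the set $\{(\beta_3-\beta_2,\ \beta_4-\beta_1)\mid\beta\in R\}$ is a union of at most nine \emph{pieces}
\[
\{(y,z)\mid y\in J,\ z\in J',\ z-\sigma y\in J''\},
\]
where $J,J',J''$ are intervals and $\sigma\in\{1,-1\}$. The pieces are computable in polynomial time.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
The system has a variable $X_o$ for each type $o$ of pairs, and the inclusions
\begin{align*}
X_o&\supseteq\{0\}&&\text{for each type $o$ of a pair $(q,q)$,}\\
X_{o_{13}}&\supseteq X_{o_{12}}+X_{o_{23}}&&\text{for each type $o$ of triples,}\\
X_{o_{14}}&\supseteq\big(\sigma(X_{o_{23}}\cap J)+J''\big)\cap J'&&\text{for each type $o$ of quadruples, zone, and piece.}
\end{align*}
Let $\mu(X_o)$ be the set of displacements of pairs of type $o$ in $\leadsto$. Induction on the three closure rules of $\leadsto$ gives $\mu\subseteq\nu$.

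Conversely, we check that $\mu$ is a solution. The first inclusion is clear. For the second, let $y\in\mu(X_{o_{12}})$ and $z\in\mu(X_{o_{23}})$. By (a) there is a triple of type $o$ with bases $0,y,y+z$. By (b) it satisfies $q_1\leadsto q_2\leadsto q_3$, so $y+z\in\mu(X_{o_{13}})$. For the third, let $(y,z)$ be in the piece, with $y\in\mu(X_{o_{23}})$. Take $\beta\in R$ that projects to $(y,z)$, and a quadruple of type $o$ with bases $\beta$. This quadruple belongs to $\pp$, and $q_2\leadsto q_3$ by (b). Hence $z\in\mu(X_{o_{14}})$.

Thus $\mu=\nu$. The language is non-empty iff the union of the sets $\nu(X_o)$, over the types $o$ of initial-final pairs, is non-empty.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{From formulas to systems of equations}

A system is \emph{simple} if its inclusions have the forms $X\supseteq\{c\}$ with $c\in\{-1,0,1\}$, $X\supseteq Y+Z$, and $X\supseteq Y\cap J$ with $J\in\{\{0\},\N,-\N\}$. We use the facts that satisfiability of 3-CNF formulas is NP-complete, and truth of quantified 3-CNF formulas is \pspace-complete, under logarithmic space reductions~\cite{SM73,Sto76}.

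\begin{lemma}\label{lem:qbf}
Under logarithmic space reductions, non-emptiness is
\begin{enumerate}
\item NP-hard for simple systems that intersect only with $\{0\}$;
\item \pspace-hard for negation-free systems with singleton constants that intersect only with bounded intervals;
\item \pspace-hard for simple systems.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be a 3-CNF formula with variables $x_0,\dots,x_{m-1}$ and clauses $C_0,\dots,C_{r-1}$. We write numbers in base $W=2^{m+3}$. For $a\in\{0,1\}$, let $\gamma_i^a$ be the sum of $W^{m+j}$ over the clauses $C_j$ made true by $x_i=a$. Consider the expression
\[
E=\sum_{i<m}\{\gamma_i^0,\ \gamma_i^1+W^i\}\ +\ \sum_{j<r}\{0,\ W^{m+j},\ 2W^{m+j}\}\ +\ \Big\{-\sum_{j<r}3W^{m+j}\Big\},
\]
where finite sets stand for unions of singletons. The choices in the first sum describe a valuation $\alpha$. The first two sums produce no carries, and their digit at position $m+j$ can be made equal to $3$ iff $\alpha$ satisfies $C_j$. Writing $[\alpha]=\sum_i\alpha_iW^i$, we get
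\[
E\cap[0,W^m)=\{[\alpha]\mid\alpha\models\varphi\}.
\]
If the terms $W^i$ are omitted from the first sum, then the expression contains $0$ iff $\varphi$ is satisfiable. Binary constants are generated from $\pm1$ by doubling and adding, so this proves 1).

Now let $\varphi$ be preceded by quantifiers, with $x_0$ outermost. Put $V_m\supseteq E\cap[0,W^m)$. For $i<m$ and $a\in\{0,1\}$, let $N_i=2^{m-i-1}$ and put
\begin{align*}
V_i^a&\supseteq(V_{i+1}+\{-aN_iW^i\})\cap[0,W^i),\\
V_i&\supseteq\begin{cases}V_i^0+V_i^1&\text{if $x_i$ is universal,}\\ (V_i^0+V_i^0)\cup(V_i^1+V_i^1)&\text{if $x_i$ is existential.}\end{cases}
\end{align*}
We show two properties by downward induction on $i$:
\begin{itemize}
\item all elements of $\nu(V_i)$ lie in $[0,W^i)$ and have digits at most $2^{m-i}$;
\item for $\alpha\in\{0,1\}^i$, we have $2^{m-i}[\alpha]\in\nu(V_i)$ iff the formula quantified over $x_i,\dots,x_{m-1}$ holds under $\alpha$.
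\end{itemize}
Both hold for $i=m$. For the step, $\nu(V_i^a)$ consists of the elements of $\nu(V_{i+1})$ whose digit at position $i$ is $aN_i$, with that digit erased. So its digits are at most $N_i$, and it contains $N_i[\alpha]$ iff $N_i[\alpha a]\in\nu(V_{i+1})$. Two numbers with digits at most $N_i$ add without carries, and their sum is $2N_i[\alpha]$ only if both equal $N_i[\alpha]$. Both properties follow.

Hence $\nu(V_0)\ne\emptyset$ iff the quantified formula is true, which proves 2). For 3), rewrite $t\cap[c,c']$ as
\[
\Big(\big(((t+\{-c\})\cap\N)+\{c-c'\}\big)\cap-\N\Big)+\{c'\}
\]
and generate the constants as before. Since $W$ is a power of two, all these systems can be output in logarithmic space.
\end{proof}

\subsection{From systems of equations to trPDA}

\para{Evaluating a system}
Consider recursive nondeterministic programs with one rational register $t$. Besides using timeless stack symbols, they have three operations. The first is $t:=t+c$. The operation $\mk$ pushes a symbol holding the value of $t$. The operation $\chk_J$ pops such a symbol, holding some $s$, and blocks unless $t-s$ satisfies the inequalities that define $J$. The procedure $\eval(X)$ chooses an inclusion for $X$ and executes
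\[
\begin{array}{ll}
t:=t+c&\text{for }X\supseteq\{c\},\\
\eval(Y);\ \eval(Z)&\text{for }X\supseteq Y+Z,\\
\mk;\ \eval(Y);\ \chk_J\quad&\text{for }X\supseteq Y\cap J .
\end{array}
\]
By induction on executions and on derivations, $\eval(X)$ can terminate having added $z$ to $t$ iff $z\in\nu(X)$.

If we keep the current inclusion in the control location and return addresses on the stack, this program is a short trPDA of dimension~$1$. It is orbit-finite when all the intervals $J$ are bounded. Lemma~\ref{lem:qbf}(2) thus gives the lower bound of Theorem~\ref{thm:one}.

\para{A second register}
With states $\langle l,(t,u)\rangle$, where $0\le u-t<2^p$, we can give the program $p$ bits of memory. They are stored as the binary expansion of $u-t$, which is initially $0$. The set of these states is orbit-finite. The operation $t:=t+c$ now adds $c$ to both registers, while $\mk$ and $\chk_J$ change neither.

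The memory is accessed through the stack. For $j=p-1,\dots,0$, the automaton tests whether $u-t\ge2^j$. If so, it subtracts $2^j$ from $u$ and pushes the timeless symbol $1$; otherwise it pushes $0$. Then, for $j=0,\dots,p-1$, it pops a bit and adds $2^j$ to $u$ if the bit is $1$. In this second phase it can record any chosen bit in its location, or overwrite it. The routine has size polynomial in $p$, uses only timeless symbols, and leaves $t$ and the stack as it found them.

\begin{proof}[Proof of the lower bounds of Theorems~\ref{thm:short} and~\ref{thm:of}]
Let $L\in\expspace$. Padding its words to a suitable exponential length gives a language in \pspace, to which we apply the reduction of Lemma~\ref{lem:qbf}(3). The padding need not be stored. We obtain a deterministic transducer that, on input $w$, works in space polynomial in $|w|$ and prints a simple system $\Delta_w$ with a designated variable $X$, such that $w\in L$ iff $\nu(X)\ne\emptyset$. The system may be exponentially large, but its variables have names of polynomial length.

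From $w$ we construct, in polynomial time, a program with polynomially many bits of memory that executes $\eval(X)$ for $\Delta_w$ and then accepts. To choose an inclusion, it reruns the transducer in its memory and retains one nondeterministically chosen inclusion of the output. It blocks if the left-hand side is not the current variable. Return addresses and the names of pending variables are kept on the stack as timeless symbols. This program is a short trPDA of dimension~$2$ with orbit-finite alphabets, and its language is non-empty iff $w\in L$.

For $L\in\nexptime$ the padded language is in NP, and we use Lemma~\ref{lem:qbf}(1) instead. The only rules that involve timed stack symbols are then $\mk$ and $\chk_{\{0\}}$. In both, the value on the stack equals $t$. Hence the automaton is orbit-finite.
\end{proof}

\subsection{Pushing several symbols}

A general trPDA has rules $(q,v,a,q',v')$ that replace a word $v$ at the top of the stack by a word $v'$. It is \emph{lhs orbit-finite} if the set of left-hand sides $(q,v)$ of its rules is orbit-finite. The last section of~\cite{CL15} asks whether this class has decidable non-emptiness, and describes the problem as equivalent to the one for short trPDA. If $v'$ is unrestricted, as in the definition given there, the two problems differ.

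\begin{proposition}
Non-emptiness of lhs orbit-finite trPDA is undecidable, already in dimension~$1$.
\end{proposition}

\begin{proof}
Emptiness of conjunctive grammars over one letter is undecidable~\cite{JO10}. Equivalently, non-emptiness is undecidable for least solutions of inclusions built from $\{0\}$, $\{1\}$, addition and unrestricted intersection. We extend $\eval$ to an inclusion $X\supseteq Y\cap Z$. Let $t_0$ be the current value of $t$. A single rule, which pops nothing, guesses $t_1$ and pushes three symbols holding $t_1,t_0,t_1$. The program then executes
\[
\eval(Y);\quad\chk_{\{0\}};\quad t:=\text{any value};\quad\chk_{\{0\}};\quad\eval(Z);\quad\chk_{\{0\}}.
\]
This can succeed iff $t_1-t_0\in\nu(Y)\cap\nu(Z)$, and it ends with $t=t_1$. All left-hand sides have span $0$.
\end{proof}

\section{Conclusions and future work}

Non-emptiness is \nexptime-complete for orbit-finite trPDA, and becomes \expspace-complete when single push and pop operations are unrestricted. These bounds are the exponential counterparts of the complexities of the underlying equations: NP with intersection with $\{0\}$~\cite{CL15}, and \pspace{} with intersection with intervals.

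The Exchange Lemma relies on the values being combined only by addition, and on the slack being a single number. By~\cite{MP19}, a polynomial space algorithm cannot be extended to doubling or to a second bounded counter, unless $\pspace=\exptime$. Our algorithm for bounded systems stores $O(n\log^3B)$ goals, and we do not know how far this number can be reduced.

\begin{thebibliography}{99}

\bibitem{AD94} R.~Alur and D.~L. Dill, ``A theory of timed automata,'' \emph{Theor. Comput. Sci.}, vol.~126, 1994.

\bibitem{BER94} A.~Bouajjani, R.~Echahed, and R.~Robbana, ``On the automatic verification of systems with continuous variables and unbounded discrete data structures,'' in \emph{Hybrid Systems II}, 1994.

\bibitem{AAS12} P.~A. Abdulla, M.~F. Atig, and J.~Stenman, ``Dense-timed pushdown automata,'' in \emph{Proc. LICS}, 2012.

\bibitem{CL21} L.~Clemente and S.~Lasota, ``Reachability relations of timed pushdown automata,'' \emph{J. Comput. Syst. Sci.}, 2021. arXiv:2012.15291.

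\bibitem{CL15} L.~Clemente and S.~Lasota, ``Timed pushdown automata revisited,'' in \emph{Proc. LICS}, 2015. arXiv:1503.02422.

\bibitem{CLLM17} L.~Clemente, S.~Lasota, R.~Lazi\'c, and F.~Mazowiecki, ``Timed pushdown automata and branching vector addition systems,'' in \emph{Proc. LICS}, 2017.

\bibitem{CLLM19} L.~Clemente, S.~Lasota, R.~Lazi\'c, and F.~Mazowiecki, ``Binary reachability of timed-register pushdown automata and branching vector addition systems,'' \emph{ACM Trans. Comput. Log.}, vol.~20, 2019.

\bibitem{MP19} F.~Mazowiecki and M.~Pilipczuk, ``Reachability for bounded branching VASS,'' in \emph{Proc. CONCUR}, 2019. arXiv:1904.10226.

\bibitem{FJ15} J.~Fearnley and M.~Jurdzi\'nski, ``Reachability in two-clock timed automata is PSPACE-complete,'' \emph{Inf. Comput.}, vol.~243, 2015.

\bibitem{FLLMS17} D.~Figueira, R.~Lazi\'c, J.~Leroux, F.~Mazowiecki, and G.~Sutre, ``Polynomial-space completeness of reachability for succinct branching VASS in dimension one,'' in \emph{Proc. ICALP}, 2017.

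\bibitem{ES06} F.~Eisenbrand and G.~Shmonin, ``Carath\'eodory bounds for integer cones,'' \emph{Oper. Res. Lett.}, vol.~34, 2006.

\bibitem{BLS26} C.~Bizi\`ere, J.~Leroux, and G.~Sutre, ``Bridging the gap between plain VASS and branching VASS,'' in \emph{Proc. FoSSaCS}, 2026. Extended version: arXiv:2609.15869.

\bibitem{SM73} L.~J. Stockmeyer and A.~R. Meyer, ``Word problems requiring exponential time,'' in \emph{Proc. STOC}, 1973.

\bibitem{Sto76} L.~J. Stockmeyer, ``The polynomial-time hierarchy,'' \emph{Theor. Comput. Sci.}, vol.~3, 1976.

\bibitem{JO10} A.~Je\.z and A.~Okhotin, ``Conjunctive grammars over a unary alphabet: Undecidability and unbounded growth,'' \emph{Theory Comput. Syst.}, vol.~46, 2010.

\end{thebibliography}

\appendices

\section{Proof of the Periodicity Lemma}\label{app:period}

Define
\[
D=2^{n+1}M,\qquad K=D^{2n},\qquad\lambda=\log_2K,\qquad H=(D+K)(2K)^{n(\lambda+1)}.
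\]
These integers have polynomially many bits. We treat positive values. Negative values are handled by the same argument in the mirror system, where all constants and ranges are negated.

\para{Paths and loops}
An item $(X,x)$ is \emph{high} if $x>M$. In that case $I_X$ contains every integer above $M$. A \emph{path} is a sequence of high items in which each item, except the first, follows by an inclusion from its predecessor and some derivable item. If the first item of a path is derivable, then so are all the others. Adding one integer to all values of a path gives a path again, provided that the values stay above $M$.

A \emph{loop} at $Y$ with \emph{start} $a$ and \emph{gain} $e>0$ is a path from $(Y,a)$ to $(Y,a+e)$. By shifting such a loop upwards we get
\begin{equation}\label{eq:loop}
y\in\nu(Y)\text{ and }y\ge a\quad\Longrightarrow\quad y+e\in\nu(Y).
\end{equation}

Let $T\ge M$, and let $(X,x)$ be derivable with $x>T$. Descend from the root of a derivation, always to a child of largest value, for as long as that value exceeds $T$. The descent does not reach a leaf, since leaves have values at most $M$. Read upwards, the visited items form a path, which we call a \emph{$T$-path} to $(X,x)$. Its items are derivable and its values exceed $T$. Its first value is at most $2T$, and every other value is at most twice the previous one. Consequently, for $T\le\theta<x$, the first value on the path that exceeds $\theta$ lies in $(\theta,2\theta]$. We call this position the \emph{crossing} of $\theta$. Crossings of larger thresholds never come earlier.

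\para{Increasing a value}
For every variable $Y$ that has a loop ending at a value at most $D$, fix such a loop with the least possible start $a_Y$, and let $e_Y\le D$ be its gain. Let $P$ be the product of all the numbers $e_Y$ and of their counterparts in the mirror system. Then $1\le P\le K\le H$. We claim that
\begin{equation}\label{eq:up}
x\in\nu(X)\text{ and }x>D\quad\Longrightarrow\quad x+P\in\nu(X).
\end{equation}
On an $M$-path to $(X,x)$, consider the crossings of $2^iM$ for $i=0,\dots,n$. Their values increase strictly and are at most $D$. Two of them have the same variable $Y$, so they delimit a loop, whose start $a$ is at least $a_Y$. Applying~\eqref{eq:loop} to the fixed loop at $Y$, $P/e_Y$ times, gives $a+P\in\nu(Y)$. Adding $P$ to the part of the path from $(Y,a)$ to $(X,x)$ now proves~\eqref{eq:up}.

\para{Decreasing a value}
It remains to prove that
\begin{equation}\label{eq:down}
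x\in\nu(X)\text{ and }x>H\quad\Longrightarrow\quad x-P\in\nu(X).
\end{equation}
Let $T=D+K$. On a $T$-path to $(X,x)$, consider the crossings of $T(2K)^i$ for $i=0,\dots,n(\lambda+1)$. Some $\lambda+2$ of them have the same variable $Y$. Their values $y_0<\dots<y_{\lambda+1}$ satisfy $y_j>Ky_{j-1}$, and they delimit loops with gains $e_j=y_j-y_{j-1}$.

Let $G_j$ be the subgroup of $\Z/P\Z$ generated by $e_1,\dots,e_j$, with $G_0=\{0\}$. Each strict increase at least doubles the subgroup, and $P\le2^\lambda$. So $e_j\in G_{j-1}$ for some $j\in[1,\lambda+1]$. Since the group is finite, $e_j$ is congruent modulo $P$ to a sum $e$ of terms from $e_1,\dots,e_{j-1}$, with repetitions allowed. A shortest such sum has at most $P-1$ terms, as its partial sums are distinct modulo $P$. Each term is at most $y_{j-1}$, and is the gain of a loop that starts below $y_{j-1}$. By~\eqref{eq:loop}, the number $y'=y_{j-1}+e$ belongs to $\nu(Y)$. Moreover,
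\[
D<y'\le Py_{j-1}<y_j\qquad\text{and}\qquad y'\equiv y_j\pmod P .
\]
Repeated use of~\eqref{eq:up} gives $y_j-P\in\nu(Y)$. All values on the path exceed $T\ge M+P$, so we may subtract $P$ from its part between $(Y,y_j)$ and $(X,x)$. This proves~\eqref{eq:down}, which together with~\eqref{eq:up} gives Lemma~\ref{lem:period}.\qed

\section{Proof of Lemma~\ref{lem:decomp}}\label{app:decomp}

We may assume that all $J_{ij}$ are non-empty and that $\beta_1=0$. Write $\beta=(0,t,t+y,z)$. Then $\beta\in R$ iff $y\in J_{23}$, $z\in J_{14}$, and $t$ belongs to each of the four intervals
\[
J_{12},\qquad J_{13}-y,\qquad z-J_{24},\qquad z-y-J_{34}.
\]
Intervals have a common element iff they intersect pairwise. Each of the six pairwise conditions restricts one of $y$, $z$, $z-y$ and $z+y$ to an interval. So the projection of $R$ is defined by bounds on $y$, bounds on $z$, and \emph{diagonal} inequalities $\pm z\pm y\le c$, at most one for each choice of signs. We need to arrange that bounds on $z-y$ and on $z+y$ do not occur together.

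A bound on $z-y$ and a bound on $z+y$ differ in exactly one sign. Suppose that it is the sign of $y$, so that they read $\eta z\le c-y$ and $\eta z\le c'+y$ with $\eta=\pm1$. The first implies the second when $2y\ge c-c'$, and otherwise the second implies the first. There are at most two such pairs, and their thresholds cut the $y$-axis into at most three intervals. Symmetrically, the pairs that differ in the sign of $z$ cut the $z$-axis into at most three intervals.

Consider one of the at most nine resulting boxes. As long as a bound on $z-y$ and a bound on $z+y$ both remain, one of them implies the other throughout the box, and the implied one can be dropped. In the end, all remaining diagonal inequalities bound $z-\sigma y$ for a single $\sigma$. Thus the part of the projection that lies in the box is a piece.\qed

\end{document}
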